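\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{parg}[thm]{}

\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\wi}{\widehat}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}

\title[Singular Fano varieties with a rational conic bundle]{On some singular Fano varieties admitting a rational conic bundle}
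\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $X$ be a complex Fano variety of dimension $n$, with Gorenstein canonical singularities. Given a non-zero effective $\Q$-Cartier divisor $D$, the curves in its support generate a subspace $\N(D,X)$ of the space $\N(X)$ of numerical classes of one-cycles. Put
$$c(D):=\codim\N(D,X),\qquad c_X:=\max_D c(D).$$
The number $c_X$ is the \emph{Lefschetz defect} of $X$. If $X$ is $\Q$-factorial, the maximum is attained by a prime divisor.

Casagrande introduced this invariant for smooth $X$, and showed that $X$ is a product when $c_X\geq 4$ \cite{C12}; the case $c_X=3$ is described in \cite{CRS}. For $c_X=2$ she proved in \cite[Th.~1.2]{C14} that $X$ carries either a conic bundle, after some flips, or an equidimensional fibration in Del Pezzo surfaces. Recently she has shown that the first alternative always holds.

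\begin{thm}[\cite{C26}, Th.~1.3]\label{smooth}
If $X$ is a smooth Fano variety with $c_X=2$, there are a sequence of flips $X\dasharrow X'$ and a conic bundle $X'\to Y$, with $X'$ and $Y$ smooth and $\rho_X-\rho_Y=2$.
\end{thm}

Less is known in the presence of singularities. For $X$ $\Q$-factorial with finitely many non-terminal points, Della Noce \cite{DN} proved that $c_X\leq 8$ and studied the range $c_X\geq 4$, and Montero \cite{Mon} treated the case of a divisor with $\dim\N(D,X)=1$.

Here we allow arbitrary Gorenstein canonical singularities, and we do not assume $\Q$-factoriality. It turns out that Th.~\ref{smooth} fails already for isolated terminal singularities, and that the failure comes from a single construction. Let $\mu_3$ act on $\pr^2$ by $\operatorname{diag}(1,\omega,\omega^2)$, with $\omega$ a primitive cube root of unity. We call $X$ a \textbf{cubic quotient} if
$$X\cong(S\times T)/\mu_3,$$
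where $S$ is a smooth cubic surface obtained by blowing up two orbits of length three in $\pr^2$, $T$ is a Gorenstein canonical Fano variety with a faithful $\mu_3$-action, and the action on the product is diagonal.

\begin{thm}\label{main}
Let $X$ be a Fano variety of dimension $n\geq 3$ with Gorenstein canonical singularities and $c_X\geq 2$. Let $\w X\to X$ be a $\Q$-factorial terminalization. Then at least one of the following holds:
\begin{enumerate}[$(i)$]
\item a dense open subset of $\w X$ has a smooth proper morphism with fibers $\pr^1$;
\item $X$ is a cubic quotient.
\end{enumerate}
In both cases $X$ is birational to a conic bundle.
\end{thm}

In case $(i)$, $X$ is rationally fibered in curves of anticanonical degree $2$. For terminal singularities we also control the special fibers and the relative Picard number. By a \emph{conic bundle} we mean a $K$-negative contraction all of whose fibers have dimension one.

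\begin{thm}\label{terminal}
Let $X$ be a $\Q$-factorial Fano variety of dimension $n\geq 3$ with Gorenstein terminal singularities and $c_X=2$. Then at least one of the following holds:
\begin{enumerate}[$(i)$]
\item there are a sequence of flips $X\dasharrow X'$ and a conic bundle $X'\to Y$ with $\rho_X-\rho_Y=2$;
\item $X$ is a cubic quotient.
\end{enumerate}
If $X$ is locally factorial, or if $n=3$, then $(i)$ holds.
\end{thm}

Case $(ii)$ is needed in both theorems, already for a $4$-fold with nine terminal points. In Th.~\ref{main} one cannot replace $\w X$ by $X$, allow $c_X=1$, or compute $c_X$ with divisors that are not $\Q$-Cartier; see section \ref{examples}. We do not know whether the fibration in Th.~\ref{main}$(i)$ can always be made equidimensional on a birational contraction of $\w X$.

\medskip

The paper is organized as follows. As in \cite{C12,C14}, we run Minimal Model Programs (MMPs) in which the relevant extremal rays have one-dimensional fibers; the set-up is in section \ref{MMP}. With canonical singularities such rays can be small, as an example in \cite{DN} shows. In section \ref{prel} we attach to them $\pr^1$-bundles made of crepant divisors. We also show that a surface in a fiber, on which $K_X$ is not more positive than the canonical class of the surface, strongly restricts the vertical divisors. In section \ref{secdp} this produces a rational fibration in weak Del Pezzo surfaces, unless Th.~\ref{main}$(i)$ holds.

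In section \ref{seciso} we look at the generic fiber of this fibration, as is done in \cite{C26} in the smooth case. If it has no conic bundle, we prove that the fibration is isotrivial, by showing that a quadratic form on the root lattice vanishes. Th.~\ref{main} follows. Section \ref{cb} contains the proof of Th.~\ref{terminal}. We make no use of Th.~\ref{smooth}.

\subsection*{Notations}
We follow the terminology of \cite{KM}. From now on $X$ is a Gorenstein canonical Fano variety of dimension $n\geq 3$, and $H:=-K_X$. We write $V_D\subseteq\Nu(X)$ for the space of classes that are numerically trivial on the support of $D$, so that $\dim V_D=c(D)$.

A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties. SQM stands for small $\Q$-factorial modification. Given a contraction $W\to Z$, a divisor on or over $W$ is \emph{vertical} if it does not dominate $Z$. A \emph{weak Del Pezzo surface} is a smooth projective surface with $-K$ nef and big; see \cite[Ch.~8]{Do} for their basic properties.

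\section{Preliminaries on models and MMPs}\label{MMP}

\begin{parg}[Models]
A prime divisor over $X$ is \emph{crepant} if it has discrepancy zero; this includes the prime divisors of $X$. We fix a $\Q$-factorial terminalization $\w X\to X$. Its prime divisors are exactly the crepant divisors, and it is a Mori dream space \cite[Cor.~1.4.3 and 1.3.2]{BCHM}.

A \textbf{model} is a normal projective variety $W$, birational to $X$, all of whose prime divisors are crepant. By \cite[Prop.~1.11]{HK} there are finitely many models, and each one is dominated by a SQM of $\w X$. Models are of Fano type \cite[Lemma 2.8]{PS}. Hence they have rational singularities, they are klt when $\Q$-Gorenstein, their Mori cones are polyhedral, nef divisors are semiample, and divisorial algebras are finitely generated.
\end{parg}

\begin{parg}[The indeterminacy locus]\label{ind}
Let $\pi\colon W^\circ\to X$ be the birational map $W\dasharrow X$ restricted to its domain, and set $\Ind(W):=W\smallsetminus W^\circ$. For a $\Q$-Cartier divisor $L$ on $X$, let $L_W$ be the push-forward to $W$ of its pull-back to $\w X$. Then $L_W=\pi^*L$ on $W^\circ$, and $H_W=-K_W$. For a complete curve $C\subset W^\circ$ we simply write $L\cdot C$. A \textbf{line} is a smooth rational curve $C\subset W^\circ$ with $H\cdot C=1$.

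If $W$ is $\Q$-Gorenstein and $m$ is sufficiently divisible, $|mH|$ induces a subsystem of $|-mK_W|$ with base locus $\Ind(W)$. So discrepancies over $W$ are at least those over $X$, and strictly larger for divisors centered in $\Ind(W)$. If $X'$ is a SQM of $\w X$, exceptional divisors over $X'$ have discrepancy $\geq 1$ over $X$. As in \cite[\S3]{C14}, we deduce:
\begin{equation}\label{three}
X'\text{ is terminal, and }\codim\Ind(X')\geq 3.
\end{equation}

If some model has a contraction onto a variety of dimension $n-1$, then Th.~\ref{main}$(i)$ holds. Indeed a SQM of $\w X$ has such a contraction too, and its general fiber is a $\pr^1$ which avoids any given subset of codimension $2$.
\end{parg}

\begin{parg}[MMPs]\label{mmp}
Let $B$ be a $\Q$-Cartier divisor on a $\Q$-Gorenstein model $W$, and let $\ph\colon W\to Y$ be the contraction of an extremal ray $R$ with $B\cdot R<0$. If $\ph$ is birational, a step of the \emph{MMP for $B$} replaces $W$ with $\Proj_Y\bigoplus_m\ph_*\ol_W(mB)$. This is a model, small over $Y$ and isomorphic to $W$ away from $\Exc(\ph)$. Every $\Q$-Cartier divisor on $W$ is a multiple of $B$ plus a pull-back from $Y$, so it stays $\Q$-Cartier; in particular the new model is $\Q$-Gorenstein.

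By the negativity lemma, the pull-back of $B$ to a common resolution decreases by an effective divisor, whose support is the whole preimage of $\ph(\Exc(\ph))$. This has two consequences. First, no model occurs twice, so every MMP terminates. Second, if $W$ is obtained from $X$ by steps of a MMP for a divisor $L$, then $\pi\colon W^\circ\to X$ is an open immersion, because $L_W=\pi^*L$ on $W^\circ$.

We also use MMPs over a base, and MMPs with scaling of a nef divisor $M$. In the latter, at each step $M+tB$ is nef and trivial on $R$, for some rational $t\geq 0$.
\end{parg}

\begin{parg}[Extracting a divisor]\label{extract}
Let $P$ be a crepant divisor and $W$ a $\Q$-Gorenstein model. Take a SQM of $\w X$ dominating $W$, and the ample model $W'\to W$ of $-P$ over $W$. By the negativity lemma $P$ is not contracted. Thus $P$ is a $\Q$-Cartier divisor on $W'$ containing the exceptional locus of $W'\to W$, and $W'$ is a $\Q$-Gorenstein model.
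\end{parg}

\begin{parg}[Reaching a divisor]\label{reach}
Let $D$ be a non-zero effective $\Q$-Cartier divisor on $W$, and let $B$ be numerically trivial on $D$. We say that a MMP for $B$ \textbf{reaches $D$} at the first ray $R$ whose locus meets $D$. Such a ray exists if $B$ is not pseudoeffective, since the MMP then ends with a ray of fiber type.

The previous steps are isomorphisms near $D$, so $R$ contains no curve of $D$, and $D\cdot R>0$. Hence each component of a non-trivial fiber of the contraction of $R$ is a curve, which meets $D$ and is not contained in $D$.
\end{parg}

\section{Preliminary results on lines and surfaces in fibers}\label{prel}

The first lemma combines an estimate of Mori \cite[(2.3.2)]{Mori} with the comparison of anticanonical degrees used in \cite{C12,DN}.

\begin{lemma}\label{line}
Let $g\colon W\to Z$ be a birational contraction of a model, $F$ a fiber, and $C$ a one-dimensional irreducible component of $F$. Suppose that $C\not\subset\Ind(W)$ and that $\pi$ does not contract $C$. Then $F\subset W^\circ$, $C$ is a line, and $\pi$ contracts every other component of $F$ to a point.
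\end{lemma}
\begin{proof}
Take a general ample divisor on $W$, and a point $x$ where it meets $C$. After replacing $Z$ by an \'etale neighborhood of $g(F)$, this divisor has a connected component $A$ which is finite over $Z$ and meets $F$ only at $x$. The divisor $A$ is nef, hence semiample, over $Z$. It defines a factorization $W\to W'\stackrel{h}{\to}Z$. The first map is an isomorphism at the generic point of $C$, and sends the other components of $F$ to points. So the image $C'$ of $C$ is a whole fiber of $h$.

Since $W'$ and $Z$ have rational singularities, $R^1h_*\ol_{W'}=R^1h_*\omega_{W'}=0$. As the fiber is a curve, $H^1$ vanishes for the quotients of these two sheaves supported on $C'$. Therefore $C'\cong\pr^1$, and $\omega_{W'}|_{C'}/\text{torsion}\cong\ol(a)$ with $a\geq -1$.

Let $mH$ be very ample. Its sections give sections of $\ol_{W'}(-mK_{W'})$, hence maps $\omega_{W'}^{\otimes m}\to\ol_{W'}$, hence sections of $\ol_{C'}(-ma)$. These define the non-constant map $C'\to X$. Its $H$-degree $\delta$ thus satisfies $m\leq m\delta\leq -ma\leq m$. So $\delta=1$, and the sections have no common zero on $C'$.

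This means that at each point of $C'$ one of the maps $\omega_{W'}^{\otimes m}\to\ol_{W'}$ is onto, so the corresponding member of $|-mK_{W'}|$ avoids the point. Hence $W'\dasharrow X$ is a morphism near $C'$, and all the assertions follow.
\end{proof}

The next lemma extends to canonical singularities an argument of Shokurov, reproduced in \cite{DN}, which excludes small contractions of lines in the terminal case.

\begin{lemma}\label{bundle}
Let $\ph\colon W\to Y$ be a non-trivial birational contraction of a $\Q$-Gorenstein model, whose non-trivial fibers are lines. There are a $\Q$-Gorenstein model $\wi W$, birational contractions $a\colon\wi W\to W$ and $b\colon\wi W\to Y^+$ over $Y$, and an effective $\Q$-Cartier divisor $E$ on $\wi W$, such that:
\begin{enumerate}[$(1)$]
\item the support of $E$ is $a^{-1}(\Exc(\ph))=\Exc(b)$, and $a$ is an isomorphism outside $E$;
\item each non-trivial fiber of $b$ is a line, which $a$ maps isomorphically onto a fiber of $\ph$.
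\end{enumerate}
In particular there is a crepant divisor whose center on $W$ is a union of non-trivial fibers of $\ph$. If $X$ is terminal, $\Exc(\ph)$ is a divisor.
\end{lemma}
\begin{proof}
Set $Y^+:=\Proj_Y\bigoplus_m\ol_Y(mK_Y)$, and let $\wi W$ be the normalized graph of $W\dasharrow Y^+$, with projections $a$ and $b$. The fibers of $b$ map finitely to those of $\ph$, so they have dimension at most one.

We check that $\wi W$ is a model. Let $P$ be a $b$-exceptional prime divisor, so that $\codim b(P)=2$. Over a neighborhood of $\ph(\Exc(\ph))$, $W$ maps finitely to $Y\times X$; hence there $\wi W$ is the normalized graph of $Y^+\dasharrow X$. Let $X'$ be a SQM of $\w X$ dominating $Y^+$. By \eqref{three}, $X'\dasharrow X$ is a morphism over the generic point of $b(P)$. So $X'$ dominates $\wi W$ over that point, and $P$ is a divisor on $X'$, as required.

Since $\Exc(\ph)\subset W^\circ$, we get $K_{\wi W}=a^*K_W$. The $\Q$-divisor $E:=K_{\wi W}-b^*K_{Y^+}$ is $b$-exceptional, and $-E$ is ample over $Y$. By the negativity lemma $E$ is effective, and its support is the exceptional locus of $\wi W\to Y$. This gives (1), and (2) follows from Lemma \ref{line}.

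Each component of $E$ is a crepant divisor and a union of fibers of $b$. If $X$ is terminal it is a divisor of $X$, so its image in $W^\circ$ is a divisor.
\end{proof}

\begin{parg}[Good surfaces]
Let $W$ be a model and $S\subset W$ an irreducible surface, not contained in $\Ind(W)$. Let $\wi S\to S$ be a resolution on which the map to $X$ is regular. We call $S$ \textbf{good} if $K_{\wi S}+H$ is pseudoeffective. This depends only on the birational class of $S\dasharrow X$. A \emph{good component} of a fiber is an irreducible component which is a good surface.

We study good components by adjunction, in the spirit of \cite{Ka}. We use the following result \cite[Th.~1.2]{FH}. Let $\Delta\geq 0$, and let $S$ be a log canonical center of $(W,\Delta)$, the pair being log canonical at the generic point of $S$. Then on the normalization $S^\nu$ the class $(K_W+\Delta)|_{S^\nu}-K_{S^\nu}$ is the sum of an effective divisor and of the push-forward of a nef divisor from a resolution.
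\end{parg}

\begin{lemma}\label{adj}
Let $g\colon W\to Z$ be a contraction of a $\Q$-Gorenstein model, $S$ a good component of a fiber, and $A$ an ample divisor on $S^\nu$. Then:
\begin{enumerate}[$(1)$]
\item $S\cap\Ind(W)$ is finite, and $K_W|_{S^\nu}\cdot A=K_{S^\nu}\cdot A$;
\item a vertical effective $\Q$-Cartier divisor either contains $S$ or is disjoint from $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a vertical effective $\Q$-Cartier divisor not containing $S$, possibly zero. Choose an effective Cartier divisor $\Theta$ on $Z$ with $g^*\Theta\geq P$, and $\varepsilon>0$ with $(W,\varepsilon g^*\Theta)$ klt. At the generic point of $S$, the maximal ideal of the point $g(S)$ cuts out $S$ set-theoretically. So there is a combination $\Theta'$ of many general very ample divisors through $g(S)$, with small coefficients, such that $S$ is a log canonical center for
$$\Delta:=\varepsilon(g^*\Theta-P)+g^*\Theta'.$$
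Adjunction gives
$$(K_{S^\nu}-K_W|_{S^\nu})\cdot A+\varepsilon P|_{S^\nu}\cdot A\leq 0.$$
By \ref{ind} we have $-K_W|_{S^\nu}\sim_\Q H_S+N$. Here $H_S$ is the push-forward of $H$ from $\wi S$, and $N$ is effective, with support the union of the curves lying over $\Ind(W)$. Since $S$ is good, $(K_{S^\nu}+H_S)\cdot A\geq 0$. Hence this number is zero, $N=0$, and $P|_{S^\nu}=0$.
\end{proof}

\begin{lemma}\label{vertical}
In the setting of Lemma \ref{adj}, let $P$ be a vertical crepant divisor whose center on $Z$ contains the point $g(S)$. Then the center of $P$ on $W$ contains $S$.
\end{lemma}
\begin{proof}
Suppose not. Extracting $P$ as in \ref{extract} does not affect the generic point of $S$, so we may assume that $P$ is a $\Q$-Cartier divisor on $W$. Run a MMP for $-P$ over $Z$. Its rays are positive on $P$. So $P$ is never contracted, and no ray is of fiber type, because $P$ is vertical.

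By Lemma \ref{adj} we have $S\cap P=\emptyset$. The locus of the first ray does not contain $S$: otherwise a curve of the ray through a general point of $S$ would lie in the fiber, hence in $S$, and it would meet $P$. So the transform of $S$ is again a good component, not contained in $P$. By induction this holds at every step, and $S\cap P=\emptyset$ on the last model.

On that model $-P$ is nef over $Z$, so $P$ contains every fiber that it meets. In particular it contains the fiber over $g(S)$, a contradiction.
\end{proof}

\section{Constructing a fibration in weak Del Pezzo surfaces}\label{secdp}

We first show that two suitable families of lines force a contraction to have relative dimension two.

\begin{proposition}\label{fibration}
Let $D$ be a non-zero effective $\Q$-Cartier divisor on $X$, and $L,L'$ $\Q$-Cartier divisors with classes in $V_D$. Let $g\colon W\to Z$ be a contraction of a $\Q$-Gorenstein model, with $\dim Z\neq n-1$. Suppose that we are given:
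\begin{enumerate}[$(a)$]
\item a non-zero effective $\Q$-Cartier divisor $E\subset W^\circ$, such that every fiber of $g|_E$ is a finite union of lines $e$ with $D\cdot e>0$, $L\cdot e\neq 0$ and $L'\cdot e=0$;
\item an elementary birational contraction $\ph$ of $W$ over $Z$, whose non-trivial fibers $f$ are lines that meet $E$ and satisfy $L'\cdot f\neq 0$.
\end{enumerate}
Then $\dim Z=n-2$. Moreover, if $X'$ is a SQM of $\w X$ dominating $W$, the induced contraction $\psi\colon X'\to Z$ has the following properties.
\begin{enumerate}[$(1)$]
\item The general fiber is a weak Del Pezzo surface contained in $X'^\circ$, on which $H,L,L'$ are numerically independent.
\item For each prime divisor $Q\subset Z$ there is exactly one prime divisor $P_Q\subset X'$ with image $Q$, and the fiber over a general point of $Q$ has a good component.
\item Every vertical prime divisor of $X$ is one of the $P_Q$.
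\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1. Every line $f$ lies in a good component.}
By $(a)$ we have $\dim g(E)=n-2$, so $\dim Z\in\{n-2,n\}$. Let $S$ be a component of a fiber of $g$ containing $f$. This fiber also contains a line $e\neq f$. Hence $\dim S\geq 2$: this follows from Lemma \ref{line} if $g$ is birational, and is clear otherwise. By $(a)$ the non-empty set $S\cap E$ has dimension at most one. So $S$ is a surface, and it contains a line $e$.

The image of $S$ in $X$ contains the distinct curves $\pi(e)$ and $\pi(f)$, so it is a surface. Let $\overline S$ be the normalization of its closure in $\C(S)$; the divisor $H$ is ample on $\overline S$. The curve $\pi(e)$ meets $D$, and it is not contained in $D$ because $L\cdot e\neq 0$. So $D$ cuts on $\overline S$ a non-zero effective cycle $\gamma$, and
$$H\cdot\gamma>0=L\cdot\gamma=L'\cdot\gamma,\qquad L\cdot e\neq 0=L'\cdot e,\qquad L'\cdot f\neq 0.$$
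Thus $H,L,L'$ are numerically independent on $\overline S$.

The minimal resolution $\w S$ of $\overline S$ then has Picard number at least $3$. So its $K$-negative extremal rays are spanned by $(-1)$-curves, and by minimality $H$ has degree at least $1$ on them. Hence $K_{\w S}+H$ is nef, and $S$ is good.

\smallskip
\emph{Step 2. We have $\dim Z=n-2$, and every fiber of $g$ has a good component.}
If $g$ were birational, a component of $E$ meeting $S$ would be vertical. It would contain $S$ by Lemma \ref{vertical}, against $(a)$. So $\dim Z=n-2$.

By Lemma \ref{bundle} there is a crepant divisor whose center on $W$ is a union of lines $f$. Suppose that it is vertical, and let $S$ be a good component containing one of these lines. By Lemma \ref{vertical} the center contains $S$. A line $f$ through a general point of $S$ lies in the fiber, hence in $S$. So $\wi S$ is covered by rational curves of $H$-degree one. But $K_{\wi S}+H$ is negative on them, a contradiction. Therefore the center dominates $Z$, every fiber contains a line $f$, and Step 1 applies.

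\smallskip
\emph{Step 3. Conclusion.}
Property (1) follows from \eqref{three}, generic smoothness, and Step 1. Let $P$ be a vertical crepant divisor, with centers $P_W$ and $P_Z$. By Lemma \ref{vertical}, $P_W$ contains all good components of all fibers over $P_Z$. Hence
$$\dim P_W=\dim P_Z+2\qquad\text{and}\qquad P_W\not\subset\Ind(W).$$
If $P_Z=Q$ is a divisor, then $P_W$ is a divisor, equal to the closure of the union of the good components over $Q$. This determines $P$. As $X'\to W$ is birational on $P$, we get (2). If $P$ is a divisor of $X$, then $P_W\cap W^\circ$ dominates it, so $P_W$ and $P_Z$ are divisors. This is (3).
\end{proof}

\begin{proposition}\label{existence}
Suppose that $c_X\geq 2$ and that Th.~\ref{main}$(i)$ does not hold. Then there exist data as in Prop.~\ref{fibration}.
\end{proposition}
\begin{proof}
By \ref{ind}, no model has a contraction onto a variety of dimension $n-1$. In particular the rays obtained in \ref{reach} are birational.

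Choose $D$ with $c(D)\geq 2$, and a divisor $L$ with class in $V_D$ which is not pseudoeffective. Run a MMP for $L$ on $X$ until it reaches $D$. We get a model $W_1$ and an elementary birational contraction $\ph_1$, finite on $D$. By \ref{reach} and Lemma \ref{line}, its non-trivial fibers are lines $e$, with $D\cdot e>0$ and $L\cdot e<0$.

Choose a divisor $L'\not\equiv 0$ with class in $V_D$ and $L'\cdot e=0$. Then $L'_{W_1}$ is a pull-back under $\ph_1$. Since $\Exc(\ph_1)$ and $D\cap\Exc(\ph_1)$ have the same image, $L'$ is numerically trivial on $\Exc(\ph_1)$.

Apply Lemma \ref{bundle} to $\ph_1$, getting $\wi W$, $E$ and $b$. Let $M$ be the pull-back under $b$ of an ample divisor. Then $L'$ is numerically trivial on $E$, and the curves of $E$ with $M$-degree zero are the lines $e$ contracted by $b$. By \ref{mmp}, $\pi$ is an open immersion on $U\smallsetminus E$ for some neighborhood $U$ of $E$.

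We may assume that $L'_{\wi W}\not\equiv 0$. Otherwise we can change $L'$ by $\Q$-linear equivalence so that $L'_{\wi W}=0$. A component $P$ of $L'$ is then a divisor of $X$ exceptional over $\wi W$, so its center lies in $\Ind(\wi W)$. We extract $P$ and pull back $M$. Nothing changes near $E$, and $L'_{\wi W}$ becomes a non-zero multiple of $P$.

Up to a change of sign, $L'_{\wi W}$ is not pseudoeffective. Run a MMP for it, with scaling of $M$, until it reaches $E$. We get a model $W$ and an elementary birational contraction $\ph$. By \ref{reach} and Lemma \ref{line}, its non-trivial fibers are lines $f$ meeting $E$, with $L'\cdot f<0$. We also get a nef divisor $M+tL'_W$, trivial on $f$, which agrees numerically with $M$ on $E$. The contraction $g$ that it defines satisfies $(a)$ and $(b)$.
\end{proof}

\section{The case of a generic fiber without conic bundles}\label{seciso}

This section is devoted to the following result, from which we then deduce Th.~\ref{main}.

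\begin{proposition}\label{quotient}
Let $\psi\colon X'\to Z$ be as in Prop.~\ref{fibration}. If its generic fiber $S_\eta$ has no morphism onto a curve with fibers of genus zero, then $X$ is a cubic quotient.
\end{proposition}

We write $(d_0;a_1,\dotsc,a_k)$ for the rational quadratic form $d_0x_0^2-\sum a_ix_i^2$.

\begin{proof}[Proof of Prop.~\ref{quotient}]
Let $S$ be a general fiber of $\psi$, with canonical class $K$ and degree $d=K^2$. We identify $\Pic(S)$ with the Picard lattice of the geometric generic fiber. The Galois group of $\C(Z)$ acts on it through a finite group $G$. Set $\Lambda:=\Pic(S)^G$. The space $\Lambda_\Q=\Pic(S_\eta)_\Q$ contains the independent classes $K,L,L'$.

\begin{parg}\label{aniso}
We show that $\Lambda$ has no non-zero isotropic vector.

Otherwise take one, $v$, in the closure of the positive cone, of minimal degree with respect to an invariant ample class. If $v$ is nef, it defines a genus zero fibration on $S_\eta$. So $v\cdot C<0$ for some irreducible curve $C$. The sum $C'$ of the orbit of $C$ has $v\cdot C'<0$, hence $C'^2<0$ and $C'\cdot C\in\{-1,-2\}$. The reflection of $v$ in $C'$ is $v-2\frac{v\cdot C}{C'\cdot C}C'$. It lies in $\Lambda$ and has smaller degree, a contradiction.
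\end{parg}

\begin{parg}\label{lattice}
We show that $d\leq 4$ and $\operatorname{rk}\Lambda\leq 4$, and that $\operatorname{rk}\Lambda=3$ if $d\geq 2$.

The bound $\operatorname{rk}\Lambda\leq 4$ is Meyer's theorem: an indefinite rational form of rank at least $5$ is isotropic. A MMP for the canonical class of $S_\eta$ ends with a Del Pezzo surface $S_0$ of Picard number one, of degree $d_0\leq 9$, $d_0\neq 7$. So $S_\eta$ is an iterated blow-up of $S_0$ at closed points of degrees $a_1,\dotsc,a_k$, with $k\geq 2$, and
$$\Lambda_\Q\cong(d_0;a_1,\dotsc,a_k),\qquad d=d_0-\textstyle\sum a_i.$$
The following forms are isotropic:
\begin{equation}\label{list}
(9;1),\ (9;2,2),\ (8;2),\ (8;1,1),\ (6;1,2),\ (6;1,1,1),\ (5;1,1),\ (4;1).
\end{equation}
If $d\geq 5$, then either $d_0=9$ and $\sum a_i\leq 4$, or $d_0=8$ and $\sum a_i\leq 3$. If $d\geq 2$ and $k=3$, then $d_0\in\{5,6,8,9\}$ and $a_1+a_2+a_3\leq d_0-2$. In all these cases $\Lambda_\Q$ contains one of the forms \eqref{list}, against \ref{aniso}.
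\end{parg}

\begin{parg}\label{nodal}
The $(-2)$-curves of $S$ are contracted by $\pi$, so they are orthogonal to $K,L,L'$. The sums of their $G$-orbits are independent elements of $\Lambda$, and the span of $K,L,L'$ is non-degenerate. So there are at most $\operatorname{rk}\Lambda-3$ such orbits.

Therefore $S$ has no $(-2)$-curves if $d\geq 2$. If $d=1$, then $G$ permutes them transitively, so each connected component of their union has at most two curves.
\end{parg}

\begin{parg}\label{family}
Let $\Gamma\subseteq Z$ be a general complete intersection curve, and $\mathcal X:=\psi^{-1}(\Gamma)$. We construct a finite cover $\Gamma'\to\Gamma$ and a smooth proper analytic family $p\colon\mathcal S\to\Gamma'$ of weak Del Pezzo surfaces, with trivial monodromy and with a bimeromorphic morphism to $\mathcal X\times_\Gamma\Gamma'$, such that
\begin{equation}\label{orth}
\text{the $(-2)$-curves of every fiber of $p$ are orthogonal to $L$ and $L'$.}
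\end{equation}

Over the open set where $\psi$ is smooth and avoids $\Ind(X')$, this property holds as in \ref{nodal}. A point of $\Gamma$ outside this set is a general point of a prime divisor $Q\subset Z$. By Prop.~\ref{fibration}(2), the fiber of the terminal $3$-fold $\mathcal X$ over it is $m\Sigma$, where $\Sigma$ is reduced and has a good component $F$.

We have $(K_{\mathcal X}+\Sigma)|_{F^\nu}\equiv K_{X'}|_{F^\nu}$. So the different, which is effective, vanishes by Lemma \ref{adj}(1). Let $\mu\colon\wi F\to F^\nu$ be a resolution mapping to $X$. Since $F\cap\Ind(X')$ is finite, $-\mu^*K_{F^\nu}\equiv H+N$ with $N$ effective and exceptional. The exceptional divisor
$$K_{\wi F}-\mu^*K_{F^\nu}\equiv K_{\wi F}+H+N$$
is then pseudoeffective, hence effective. So $F^\nu$ has Du Val singularities.

By inversion of adjunction \cite[Cor.~1.4]{FH}, $(\mathcal X,\Sigma)$ is plt near $F$. Hence $\Sigma$ is normal near $F$ \cite[Prop.~5.51]{KM}, and by connectedness $\Sigma=F$. The divisor $-K_F$ is nef and big. A $K_F$-trivial curve misses the base locus $\Ind(X')$ and is contracted by $\pi$, so it is orthogonal to $L_{X'}$ and $L'_{X'}$.

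The normalized local base change of order $m$ is \'etale in codimension one over $\mathcal X$. The new pair is again plt \cite[Prop.~5.20]{KM}, so its special fiber is reduced and normal. It is a finite crepant cover of $F$, so it has Du Val singularities. After a further finite base change there is a simultaneous minimal resolution \cite[Th.~4.28]{KM}, and the monodromy is trivial. This gives $\mathcal S$.
\end{parg}

\begin{parg}[A quadratic form]\label{form}
Give $K^\perp\subset\Pic(S)_\R$ the opposite of the intersection form. Let $\Phi\subset K^\perp$ be the root system; it has type $E_8,E_7,E_6,D_5$ for $d=1,2,3,4$, and its Weyl group contains $G$. Set
$$\Pi:=\langle K,L,L'\rangle\cap K^\perp,\qquad\Phi_0:=\Phi\cap\Pi^\perp,$$
so that $\dim\Pi=2$.

Since $R^ip_*\ol_{\mathcal S}=0$ for $i>0$ and the monodromy is trivial, we can lift classes $\alpha\in\Pic(S)$, linearly in $\alpha$, to line bundles $\mathcal L_\alpha$ on $\mathcal S$. Consider the quadratic form on $K^\perp$
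$$q(\alpha):=\tfrac12K_{\mathcal S}\cdot\mathcal L_\alpha^2+\chi(\ol_{\mathcal S})\,(\alpha\cdot\alpha)_S.$$
For a root $\alpha$, Riemann--Roch gives $q(\alpha)=-\chi(\mathcal L_\alpha)-\chi(\mathcal L_{-\alpha})$. On each fiber we have $\chi(\alpha)=h^2(\alpha)=0$. So if $\alpha$ is not effective on $S$, then $-\chi(\mathcal L_\alpha)$ is the length of the torsion sheaf $R^1p_*\mathcal L_\alpha$, which is supported exactly where $\alpha$ becomes effective. Hence:
\begin{equation}\label{count}
\begin{gathered}
\text{if neither of the roots $\pm\alpha$ is effective on $S$, then $q(\alpha)\geq 0$,}\\
\text{with equality if and only if neither is effective on any fiber.}
\end{gathered}
\end{equation}
(Relations of this kind among the divisors attached to roots are familiar in the moduli theory of Del Pezzo surfaces, see \cite{CGL,HKT}.) Effective roots are sums of $(-2)$-curves, so by \eqref{orth} and \eqref{count} the form $q$ vanishes on $\Phi\smallsetminus\Phi_0$.
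\end{parg}

\begin{parg}\label{vanish}
We show that $q=0$.

The Weyl groups of $E_6,E_7,E_8$ are transitive on roots, and their invariants of degree less than $5,6,8$ respectively are polynomials in the square of the norm. This gives the classical spherical design property: in these degrees, the mean of a homogeneous polynomial over the roots equals its mean over the sphere containing them.

\smallskip
Suppose that $d=1$, and let $\lambda$ be the scalar product with a non-zero vector of $\Pi$. The polynomial $\lambda^2q^2$ has degree $6$ and vanishes on all roots. It is non-negative and has mean zero on the sphere, so $q=0$.

\smallskip
Now let $d\geq 2$. Then $q\geq 0$ on $\Phi$, by \ref{nodal} and \eqref{count}. As the only quadratic form vanishing on $\Phi$ is zero, it is enough to show that $q$ vanishes on $\Phi$. By \ref{lattice}, $\Pi$ is the fixed space of $G$ in $K^\perp$. The pointwise stabilizer of $\Pi$ in the Weyl group is generated by reflections, and it contains $G$. Therefore $\Phi_0$ spans $\Pi^\perp$.

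\smallskip
Suppose that $d\in\{2,3\}$. The quartic $q(x)\,|\mathrm{pr}_\Pi(x)|^2$ vanishes on $\Phi$. The mean over a sphere of the product of two quadratic forms, with symmetric matrices $A$ and $B$, is a positive multiple of $\tr A\tr B+2\tr AB$. So $\tr q+\tr(q|_\Pi)=0$, that is, $\tr(q|_{\Pi^\perp})=2\tr q$.

Let $h$ be the Coxeter number of $\Phi$. Let $\Phi_j$ be the irreducible components of $\Phi_0$, with Coxeter numbers $h_j$, and let $t_j$ be the trace of $q$ on the span of $\Phi_j$. We have $\sum_{\Phi}q=2h\tr q$ and $\sum_{\Phi_j}q=2h_jt_j\geq 0$. Hence
$$h\tr q=\sum_jh_jt_j\leq 2(\max_jh_j)\tr q.$$
If $d=2$, then $h=18$ and $\Phi_0$ has rank $5$, so $h_j\leq 8$. If $d=3$, then $h=12$ and $\Phi_0$ has rank $4$, so $h_j\leq 5$ unless $\Phi_0$ has type $D_4$. This last case is excluded by \ref{aniso}: the subdiagram $D_4$ of $E_6$ lies in a subdiagram $D_5$, which is orthogonal to the class of a conic. So $\tr q=0$, and $q$ vanishes on $\Phi$.

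\smallskip
Suppose that $d=4$, and write $\Phi=\{\pm\epsilon_i\pm\epsilon_j\}$ in an orthonormal basis $\epsilon_1,\dotsc,\epsilon_5$. The classes $K+2\epsilon_i$ are isotropic, so no $\epsilon_i$ lies in $\Pi$. Join $i$ and $j$ when one of $\epsilon_i\pm\epsilon_j$ is in $\Phi_0$. This graph has no isolated vertex, and $\Phi_0$ has rank $3$. So it has two components, say $\{1,2\}$ and $\{3,4,5\}$. The number
$$q(\epsilon_i+\epsilon_j)+q(\epsilon_i-\epsilon_j)=2q(\epsilon_i)+2q(\epsilon_j)$$
is non-negative for all $i\neq j$, and zero for $i\leq 2<j$. This forces $q(\epsilon_i)=0$ for all $i$, and then $q$ vanishes on $\Phi$.
\end{parg}

\begin{parg}\label{trivial}
We show that $\mathcal S\cong S\times\Gamma'$.

By \eqref{count} and \ref{vanish}, all fibers of $p$ have the same effective roots. So they have the same classes of negative curves, and the same nef cone.

Write $S$ as an iterated blow-up of $\pr^2$ at $9-d\geq 5$ points. By \ref{nodal}, at least two distinct points of $\pr^2$ are blown up. The pencils of lines through them give a birational morphism $S\to\pr^1\times\pr^1$. Each of the two rulings of $S$ has at least three singular fibers. Indeed, if $d\geq 2$ there are $8-d$ of them. If $d=1$, the numbers $r_i$ of their components satisfy $\sum(r_i-1)=7$, and $r_i\leq 4$ by \ref{nodal}.

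The two rulings extend to morphisms from $\mathcal S$ to two $\pr^1$-bundles over $\Gamma'$. The singular fibers lie over at least three pairwise disjoint sections. So both bundles are trivial, and these sections are constant. Thus $\mathcal S$ is obtained from $\pr^1\times\pr^1\times\Gamma'$ by successively blowing up sections, each lying over a fixed point of $\pr^1\times\pr^1$.

Suppose that we have arrived at a product $S_j\times\Gamma'$, and that the next section is not constant. It then maps onto an exceptional curve of $S_j\to\pr^1\times\pr^1$. Let $C$ be an adjacent component of a singular fiber. The section meets $C\times\Gamma'$ without being contained in it. So the transform of $C$ on the general fiber is a negative curve that becomes reducible on some fiber, a contradiction. Hence all the sections are constant.
\end{parg}

\begin{parg}\label{product}
We show that $X$ is a quotient of a product.

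Let $T$ be the normalization of $Z$ in the Galois extension with group $G$ that splits $\Pic(S)$. Two general points of $T$ lie on the preimage of a curve $\Gamma$ as in \ref{family}, and this preimage is irreducible. So by \ref{trivial} the fibers over general points of $T$ are isomorphic as marked surfaces.

An automorphism of $S$ acting trivially on $\Pic(S)$ fixes three points on the base of each ruling, so it is the identity. Therefore the pull-back of $\psi$ is a product over an open subset of $T$, and the Galois action is diagonal, for a faithful action of $G$ on $S$. Hence $X$ is birational to
$$W_0:=(S\times T)/G.$$
Since $G$ acts faithfully on both factors, it acts freely in codimension one.

The varieties $W_0$ and $X'$ have the same generic fiber over $Z$. In \ref{family}, each fiber of $\mathcal S=S\times\Gamma'$ maps onto the corresponding fiber of $\mathcal X$. So the prime divisor of $W_0$ over a prime divisor $Q\subset Z$ is $P_Q$. Thus $W_0$ is a model, and by Prop.~\ref{fibration}(3) every prime divisor of $X$ appears on it. Consequently
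$$H^0(\w X,-mK_{\w X})\subseteq H^0(W_0,-mK_{W_0})\subseteq H^0(X,-mK_X)$$
for all $m\geq 0$, and the three spaces coincide.

The variety $S\times T$ is of Fano type, being finite over $W_0$ and \'etale in codimension one. Taking anticanonical models we get
$$X\cong(\overline S\times\overline T)/G,$$
where $\overline S$ and $\overline T$ are the anticanonical models of $S$ and $T$. The action is still free in codimension one, so $\overline T$ is a Gorenstein canonical Fano variety, and $\omega_{\overline S\times\overline T}$ is the pull-back of the line bundle $\omega_X$.
\end{parg}

\begin{parg}
Finally we determine $G$.

Every $\gamma\in G$ has a fixed point $t\in\overline T$, by the holomorphic Lefschetz formula on an equivariant resolution. The map $\overline S\times\{t\}\to X$ factors through $\overline S/\langle\gamma\rangle$, so $\omega_{\overline S}$ is the pull-back of a line bundle on this quotient. Hence the order of $\gamma$ divides $d$, and $\gamma$ acts trivially on every $(-1)$-curve that it preserves.

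By \ref{aniso} the group $G$ is not trivial. So $d\geq 2$, $S=\overline S$, and $k=2$ in \ref{lattice}. The numbers $a_1,a_2$ are lengths of $G$-orbits.

Suppose that $d\in\{2,4\}$, so that $G$ is a $2$-group. If $d_0\in\{5,6\}$, the sum of an orbit of $(-1)$-curves of $S_0$ is a multiple of the primitive class $-K_{S_0}$. Its length is then divisible by $d_0$, which is impossible. The remaining possibilities are $(4;1,1)$, $(8;2,2)$, $(8;2,4)$ and $(9;1,4)$, and they are all isotropic by \eqref{list}.

So $d=3$ and $G$ is a $3$-group. As $(5;1,1)$ is isotropic and $d_0\neq 7$, we are left with $(9;3,3)$. Thus $S$ is the equivariant blow-up of $\pr^2$ at two orbits, each made of three non-collinear points. An element fixing one orbit pointwise preserves two intersecting $(-1)$-curves. It acts trivially on both, so it is the identity. Hence $G\cong\mu_3$, and a generator is conjugate to $\operatorname{diag}(1,\omega,\omega^2)$. So $X$ is a cubic quotient.\qedhere
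\end{parg}
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
If $(i)$ fails, Prop.~\ref{existence} and Prop.~\ref{fibration} give a fibration $\psi\colon X'\to Z$. A genus zero fibration on $S_\eta$ would spread out over an open subset of $Z$, and give $(i)$. So Prop.~\ref{quotient} applies, and we have $(ii)$.

A cubic quotient is birational to $(\pr^2\times T)/\mu_3$. The projection of $\pr^2$ from a fixed point gives a rational map to $(\pr^1\times T)/\mu_3$ whose general fiber is a rational curve. This proves the last assertion.
\end{proof}

\section{Conic bundles in the terminal case}\label{cb}

In this section $X$ is $\Q$-factorial and terminal, with $c_X=2$. So $\w X=X$, and $\pi\colon W^\circ\to X$ is an open immersion for every model $W$. We use it to identify subsets of $W^\circ$ with subsets of $X$. Recall that every SQM of $X$ is a composition of flips \cite[Prop.~1.11]{HK}.

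\begin{lemma}\label{tworay}
Let $X'$ be a SQM of $X$, and $h\colon X'\to Y$ a contraction with $\dim Y=n-1$ and $\rho_X-\rho_Y=2$. If $h$ is finite on a prime divisor $D\subset X'^\circ$, then $h$ is a conic bundle.
\end{lemma}
\begin{proof}
Write $\NE(h)=R_1+R_2$. The divisor $D$ is $h$-nef, and we may assume that $D\cdot R_1>0$. If the contraction of $R_1$ were of fiber type, $D$ would dominate its target, and $h$ would not be finite on $D$. So it is birational. By Lemmas \ref{line} and \ref{bundle}, it contracts a divisor $E\subset X'^\circ$, with fibers lines $e$.

Since $h$ is finite on $D\cap E$, these lines are the only curves of $E$ contracted by $h$, and $h(E)$ is a divisor. If $E\cdot R_2\leq 0$, then $-E$ is $h$-nef, and $E$ is a union of fibers of $h$. By flatness in codimension one, the general fiber is then numerically a positive multiple of $e$. This is impossible, as $E\cdot e<0$.

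So $E\cdot R_2>0$, and the contraction of $R_2$ is finite on $E$. Hence its fibers have dimension at most one. Its curves meet $X'^\circ$, so $K_{X'}\cdot R_2<0$, and $h$ is $K$-negative. A component of dimension $\geq 2$ of a fiber of $h$ would be disjoint from $D$. All its curves would then lie in $R_2$, a contradiction.
\end{proof}

\begin{parg}[Vertices]\label{vertex}
Let $D$ be a prime divisor with $c(D)=2$. Let $\mathcal C_D\subset\Nu(X)$ be the cone generated by the divisors whose stable base locus is disjoint from $D$. It contains no linear subspace other than zero. It is rational polyhedral: for finitely many homogeneous generators of the Cox ring, it is the intersection over $x\in D$ of the cones spanned by the degrees of the generators not vanishing at $x$.

Let $\sigma\subseteq\mathcal C_D$ be a rational polyhedral cone, $M\in\sigma$ a general rational class, and $M_0$ a vertex of the polyhedron $(M+V_D)\cap\mathcal C_D$. A prime divisor $B$ in the stable base locus of $M_0$ would have class in $V_D$, and $M_0\pm\varepsilon B\in\mathcal C_D$. So $M_0$ is movable. Its MMP gives a SQM $X'$, with $D\subset X'^\circ$, and a contraction $g\colon X'\to Z$ such that $M_0$ is the pull-back of an ample class. The curves of $D$ contracted by $g$ are those of $M$-degree zero. Moreover:
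\begin{enumerate}[$(1)$]
\item $g^*\Nu(Z)$ injects into $\Nu(X)/V_D$, and its image contains the image of $\sigma$;
\item for every non-zero rational $L\in V_D$, a MMP over $Z$ for $L$ or for $-L$ reaches $D$.
\end{enumerate}
Indeed, if the injectivity in (1), or (2), failed for a class $L$, we would have $M_0\pm\varepsilon L\in\mathcal C_D$. The second part of (1) holds because $M$ is general, and there are finitely many subspaces $g^*\Nu(Z)$.
\end{parg}

\begin{proof}[Proof of Th.~\ref{terminal}]
We assume that $(i)$ fails, and prove $(ii)$.

\begin{parg}\label{divisorial}
For every prime divisor $D$ with $c(D)=2$, the rays reached in \ref{vertex}(2) are divisorial, and their non-trivial fibers are lines.

By Lemmas \ref{line} and \ref{bundle}, we only have to exclude a contraction of fiber type $W\to Y$. Let $\ell$ be its general fiber, and $\sigma\subseteq\mathcal C_D$ the pull-back of $\Nef(Y)$ to $X$. The divisors contracted by $X\dasharrow W$ have classes in $V_D$, and $V_D$ is not trivial on $\ell$. So $\sigma$ spans $\Nu(X)/V_D$. In \ref{vertex} we can choose the vertex $M_0$ in the face cut out by $\ell^\perp$. The resulting contraction is finite on $D$, is not birational, and has relative Picard number $2$. By Lemma \ref{tworay} we get $(i)$, a contradiction.

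Applying \ref{vertex}(2) twice, the second time to a class trivial on the first ray, we therefore obtain two families of lines which are independent as linear forms on $V_D$.
\end{parg}

\begin{parg}
Fix a prime divisor $D$ with $c(D)=2$, and apply \ref{vertex} with $\sigma=\Nef(X)$. The contraction $g\colon X'\to Z$ is finite on $D$ and has relative Picard number $2$. By Lemma \ref{tworay} it is birational.

By \ref{divisorial} we get two prime divisors $E,E_2\subset X$, covered by lines $e,e_2$ that meet $D$ and are independent on $V_D$. The transforms of these lines in $X'$ are components of fibers of $g$. By Lemma \ref{line} they are whole fibers, and lie in $X'^\circ$. So $E\cap E_2=\emptyset$. Moreover $-E_2$ is $g$-nef, positive on $e_2$ and trivial on $e$, so $e$ spans an extremal ray of $X'$.

Choose a rational basis $L,L'$ of $V_D$ with $L\cdot e_2=L'\cdot e=0$. As in the proof of Prop.~\ref{existence}, $L$ is trivial on $E_2$ and $L'$ is trivial on $E$. The classes $L'$ and $E_2$ are independent, since $E_2$ is not trivial on $D$. Hence $c(E)=2$ and $V_E=\langle L',E_2\rangle$.
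\end{parg}

\begin{parg}
Apply \ref{vertex} to $E$, taking for $\sigma$ the facet of $\Nef(X')$ orthogonal to $e$. We get a contraction $\psi\colon X_1\to Z_1$ of relative Picard number $3$, which on $E$ contracts exactly the lines $e$.

By \ref{divisorial}, for $i=1,2$ there are a model $W_i$ over $Z_1$ and an elementary divisorial contraction $\ph_i$ of $W_i$, with exceptional divisor $F_i$, whose fibers are lines $f_i$ meeting $E$. We have $E\cup F_i\subset W_i^\circ$, and $f_1,f_2$ are independent on $V_E$. We may assume that $L'\cdot f_1\neq 0$.

We show that $F_i$ contains no line $e$. Otherwise $\Sigma:=\ph_i^{-1}(\ph_i(e))$ is an irreducible surface in a fiber over $Z_1$, with $\N(\Sigma,X)=\langle e,f_i\rangle$. The class $\gamma:=D\cdot\Sigma$ is non-zero and orthogonal to $L$ and $L'$. This forces $L'\cdot f_i=0$, hence $E_2\cdot f_i\neq 0$. Then $\gamma_2:=E_2\cdot\Sigma$ is non-zero and orthogonal to $L$, so it is proportional to $\gamma$. But $E\cdot\gamma_2=0$, while $E\cdot\gamma>0$ because $E\cap\Sigma$ is a non-empty union of lines $e$. This is a contradiction.
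\end{parg}

\begin{parg}
We show that $\dim Z_1=n-2$.

By the previous paragraph, $F_i\cap E\to\psi(E)$ is finite and surjective. So the fiber of $\psi$ over a general point of $\psi(E)$ contains lines $e$, $f_1$ and $f_2$. It lies in $X_1^\circ$ by \eqref{three}. If $\dim Z_1>n-2$, this fiber is a curve. This contradicts Lemma \ref{line} when $\psi$ is birational. When $\dim Z_1=n-1$, it contradicts the fact that the fiber has anticanonical degree $2$.

Now Prop.~\ref{fibration} applies to $W_1\to Z_1$. All SQMs of $X$ over $Z_1$ have the same generic fiber $S_\eta$, by \eqref{three}. By Prop.~\ref{quotient}, it remains to exclude a genus zero fibration on $S_\eta$.
\end{parg}

\begin{parg}
Suppose that there is one, and let $C$ be a divisor on $X_1$ restricting to a fiber of it. The general fiber of $\psi$ contains the independent curves $e,f_1,f_2$, so restriction gives
$$\Nu(X_1/Z_1)\cong\Pic(S_\eta)_\R.$$
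Hence $C$ is positive on one of $e,f_1,f_2$. Let $D'\in\{E,F_1,F_2\}$ be the corresponding divisor. Its lines are the only curves of $D'$ contracted to points of $Z_1$. Take a SQM $X_2$ of $X$ over $Z_1$ with $D'\subset X_2^\circ$; for $D'=F_i$, any SQM dominating $W_i$ will do.

Run a MMP for $C$ on $X_2$ over $Z_1$. The locus of each ray is vertical, since $C$ is nef on $S_\eta$. Vertical divisors are numerically trivial over $Z_1$, so the ray is small. It contains no curve of $D'$. If its locus met $D'$, its fibers would be curves meeting $D'$, and it would be divisorial by Lemmas \ref{line} and \ref{bundle}. So the MMP consists of flips away from $D'$.

In the end $C$ defines a contraction $X_3\to Y$ over $Z_1$ which is finite on $D'$, with $\dim Y=n-1$ and $\rho_Y-\rho_{Z_1}=1$. Lemma \ref{tworay} gives $(i)$, a contradiction. So $X$ is a cubic quotient.
\end{parg}

\begin{parg}
For the last assertion, let $X=(S\times T)/\mu_3$ be a cubic quotient. The cover $S\times T\to X$ is \'etale in codimension one and has fixed points. So its non-trivial eigensheaves are not invertible, and $X$ is not locally factorial. If $n=3$, then $T=\pr^1$, and $\mu_3$ acts non-trivially on $\omega_{S\times T}$ at the fixed points. Then $X$ would not be Gorenstein.\qedhere
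\end{parg}
\end{proof}

\section{Examples}\label{examples}

\begin{parg}[Cubic quotients are needed]
Let $S$ be the blow-up of $\pr^2$ at two general $\mu_3$-orbits. It is a smooth cubic surface: no three of the six points are collinear, and no conic passes through all of them, since each space of semi-invariant conics has dimension $2$. Set $X:=(S\times\pr^2)/\mu_3$, with the action $\operatorname{diag}(1,\omega,\omega^2)$ on the second factor too.

The singularities of $X$ are nine points of type $\frac13(1,2,1,2)$. So $X$ is a $\Q$-factorial Gorenstein terminal Fano $4$-fold, with $\rho_X=4$. Every divisor contains curves contracted by each of the two projections, so $c_X\leq 2$. Equality holds for the image of $C\times\pr^2$, where $C\subset S$ is a curve.

A fibration as in Th.~\ref{main}$(i)$ would lift to a $\mu_3$-invariant fibration of an open subset of $S\times\pr^2$ in curves of anticanonical degree $2$. These curves would be conics in the surfaces $S\times\{t\}$, with an invariant class. But $\Pic(S)^{\mu_3}_\Q\cong(1;3,3)$ has no isotropic vector. So case $(i)$ fails in both Th.~\ref{main} and Th.~\ref{terminal}.

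On the other hand $X\to\pr^2/\mu_3$ is an equidimensional fibration in Del Pezzo surfaces, of relative Picard number $3$. Thus the fibrations in Del Pezzo surfaces of \cite[Th.~1.2]{C14} become a true alternative when $X$ is singular.
\end{parg}

\begin{parg}[The terminalization is needed]
Let $S$ be the blow-up of $\pr(1,2,3)$ at two general points, and $X:=S\times\pr^2$. Then $X$ is a $\Q$-factorial Gorenstein canonical Fano $4$-fold, with $c_X=2$. Its singular locus consists of two planes, so it is not a cubic quotient. The form $\Pic(S)_\Q\cong(6;1,1)$ has no isotropic vector. As above, no open subset of $X$ has a smooth proper morphism with fibers $\pr^1$. So $\w X$ cannot be replaced by $X$ in Th.~\ref{main}, and Th.~\ref{terminal} fails for canonical singularities.
\end{parg}

\begin{parg}[The assumptions on the divisor are needed]
By a theorem of Koll\'ar \cite[Th.~V.5.14]{Ko}, a very general hypersurface in $\pr^{n+1}$ of degree at least $3\lceil(n+3)/4\rceil$ is not birational to a conic bundle. Let $n$ be large.

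Blowing up a general linear section of codimension $2$ in such a hypersurface of degree $n$, we get a Fano manifold with $c_X=1$ which is not birational to a conic bundle.

Now let $X_0$ be such a hypersurface of degree $n-1$, and let $x_0,x_1,x_2$ be general linear forms. Define $X\subset X_0\times\pr^1\times\pr^1$ by
$$x_0u_1=x_1v_1,\qquad x_0u_2=x_2v_2.$$
Then $X$ is birational to $X_0$, and $-K_X=\ol(1,1,1)$ is ample. The singularities of $X$ have local equation $x_1v_1=x_2v_2$, so they are Gorenstein and terminal. The pull-backs of $\ol(1)$ from the two factors $\pr^1$ are independent, and they are trivial on the prime Weil divisor $D=\{x_0=v_1=v_2=0\}$. So $\codim\N(D,X)\geq 2$, but $X$ is not birational to a conic bundle.
\end{parg}

\end{document}
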